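\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\Aff{{\mathbf A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\newcommand{\BB}{\mathbf{B}_{+}}
\newcommand{\SB}{\mathbf{SB}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Higher augmented base loci of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
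We attach to a nef real line bundle $L$ on a projective scheme over a Noetherian ring a
decreasing sequence of closed subsets $\BB^q(L)$, starting with the augmented base locus.
We prove that $\BB^q(L)$ is the union of the subvarieties $V$ of the fibers on which $L$
has numerical dimension less than $\dim(V)-q$. Nakamaye's theorem is the case $q=0$.
The proof rests on a Bertini theorem for these loci, with an optimal degree bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective scheme over an affine Noetherian scheme $S$, and let
$L\in\Pic(X)_{\RR}$. We write line bundles additively. The \emph{augmented base locus}
$\BB(L)$ is the intersection of the stable base loci $\SB(L-H)$, where $H$ runs over the
ample classes in $\Pic(X)_{\RR}$ for which $L-H$ is rational. By a \emph{subvariety} of
$X$ we always mean an integral closed subscheme of a fiber of $X\to S$.

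Nakamaye's theorem says that for nef $L$, the set $\BB(L)$ is the union of the
subvarieties on which $L$ is not big. For smooth complex varieties this is due to Nakamaye
\cite{Nakamaye}, and to \cite{ELMNP} for real divisors. Cascini, M\textsuperscript{c}Kernan
and Musta\c{t}\u{a} \cite{CMM} proved it for line bundles on projective schemes over an
algebraically closed field of positive characteristic, and Birkar \cite{Birkar} for real
divisors over any field. After work of Stigant \cite{Stigant} in mixed characteristic,
Ushiro \cite{Ushiro} obtained it for line bundles over any Noetherian base.

When $L$ is the pull-back of an ample line bundle by a morphism $\phi$, the set $\BB(L)$
is the locus where the fibers of $\phi$ have positive dimension. It is thus only the first
step in the stratification of $X$ by fiber dimension. A nef class need not come from a
morphism, and it can fail to be big while having positive degree on every curve. Our goal
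is to show that the whole stratification nevertheless exists, and that Nakamaye's theorem
holds for each of its steps.

The fiber of $\phi$ has dimension at most $q$ at a point precisely when $\phi$ can be made
quasi-finite there by adjoining $q$ functions. This suggests the following definition.
Given an open subset $U\subseteq X$ and $g=(g_1,\ldots,g_q)\in\cO(U)^q$, let
$X_g\subseteq X\times_S\Aff^q_S$ be the scheme-theoretic closure of the graph of $g$, and
$L_g$ the pull-back of $L$ to $X_g$. The scheme $X_g$ is projective over $\Aff^q_S$ and
contains $U$ as an open subscheme. The $q$-\emph{th augmented base locus} of $L$ is the
closed subset
$$\BB^q(L):=X\smallsetminus\bigcup_{(U,g)}\big(U\smallsetminus\BB(L_g)\big).$$
These sets decrease with $q$, and for nef $L$ we have $\BB^0(L)=\BB(L)$ (see
Corollary~\ref{cor_zero}). Recall that the \emph{numerical dimension} of a nef class $L$
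on a $d$-dimensional subvariety $V$ is the largest $j$ such that
$(L^j\cdot A^{d-j}\cdot V)>0$, where $A$ is ample. We can now state our main theorem.

\begin{theorem}\label{thm_main}
Let $X$ be a projective scheme over an affine Noetherian scheme, and let
$L\in\Pic(X)_{\RR}$ be nef. For every $q\geq 0$, the set $\BB^q(L)$ is equal to
$L_q^{\perp}$, the union of all subvarieties $V$ of $X$ on which $L$ has numerical
dimension less than $\dim(V)-q$.
\end{theorem}

The condition on $V$ says that $\dim(V)>q$ and $(L^{\dim(V)-q}\cdot A^q\cdot V)=0$. The
case $q=0$ contains the forms of Nakamaye's theorem listed above. For $q>0$ the new
difficulty is that there are usually infinitely many subvarieties on which $L$ is not big,
of unbounded degrees, and the functions $g_i$ have to be chosen transversal to all of
them at once. This is achieved by the following Bertini theorem.

\begin{theorem}\label{thm_Bertini}
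Let $X\subseteq\PP^N$ be a closed subscheme of dimension at most $n$ over an algebraically
closed field, and let $L\in\Pic(X)_{\RR}$ be nef. For every $e\geq 1$, all hypersurfaces
$H\in|\cO_{\PP^N}(e)|$ outside a closed subset of codimension at least $e+2-n$ satisfy
$$(L\vert_{X\cap H})_q^{\perp}=L_{q+1}^{\perp}\cap H\quad\text{for all }q\geq 0.$$
In particular, this holds for a general hypersurface of degree $e\geq n-1$.
\end{theorem}

The bounds on the codimension and on the degree are both optimal
(Remark~\ref{rem_sharp}). Together, the two theorems compute the augmented base locus of
$L$ on a general complete intersection (Corollary~\ref{cor_cut}). They also lead to a
description of $\BB^q(L)$ that involves no auxiliary functions: it is the smallest closed
subset carrying the cohomology of the large multiples of $L$ in degrees greater than $q$.

\begin{theorem}\label{thm_coh}
Let $L$ be a nef line bundle on a projective scheme $X$ over an algebraically closed
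field, and let $Z\subseteq X$ be a closed subset, with ideal $I$. We have
$\BB^q(L)\subseteq Z$ if and only if for every coherent sheaf $\cF$ there is $l\geq 1$
such that
$$H^i(X,\cF(mL))\longrightarrow H^i\big(X,(\cF/I^l\cF)(mL)\big)$$
is injective for all $i>q$ and all $m\gg 0$.
\end{theorem}

For $Z=\emptyset$, the last condition is the definition of a $q$-\emph{ample} line bundle.
Totaro \cite{Totaro} asked whether $q$-ampleness is detected by the asymptotic
cohomological functions $\widehat{h}^i(D)=\limsup_m n!\,h^i(X,mD)/m^n$, where $n=\dim(X)$
(see also \cite[\S 1]{Kuronya}). For $q=0$ this is a theorem of de Fernex, K\"uronya and
Lazarsfeld \cite{dFKL}. We obtain a positive answer for nef line bundles.

\begin{corollary}\label{cor_asymp}
Let $L$ and $A$ be line bundles on a projective variety over an algebraically closed
field, with $L$ nef and $A$ ample. The following are equivalent:
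\begin{enumerate}
\item[i)] $\BB^q(L)=\emptyset$.
\item[ii)] $L$ is $q$-ample.
\item[iii)] $\widehat{h}^i(L-tA)=0$ for all $i>q$ and all small rational $t>0$.
\end{enumerate}
\end{corollary}

For semiample $L$, the equivalence of i) and ii) is due to Sommese \cite{Sommese}. For a
recent vanishing theorem of a different kind for nef bundles, also under numerical
hypotheses, see \cite{NumVan}. All our results require $L$ to be nef. In particular, we
do not settle whether the continuity theorem for restricted volumes in \cite{ELMNP}
extends to all singular varieties (see the discussion in \cite{BCL}).

We use the case $q=0$ of Theorem~\ref{thm_main} over the base $\Aff^q_S$, for real
classes, and we include a short proof. It follows the inductive scheme of \cite{Keel} and
\cite{CMM}, with Fujita's vanishing theorem replacing the Frobenius morphism, as in
\cite{Birkar}. The principle that ampleness on complete intersections gives partial
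vanishing of cohomology comes from \cite{DPS} and \cite{Kuronya}, and the use of
infinitesimal neighborhoods to produce cohomology comes from \cite{dFKL}.

In \S 2 we establish the basic properties of the sets $L_q^{\perp}$.
Theorems~\ref{thm_Bertini} and \ref{thm_main} are proved in \S 3, and the results on
cohomology in \S 4.

\section{Augmented base loci and numerical dimension}

In this section $X$ is a closed subscheme of $\PP^N_S$, with $S$ affine and Noetherian,
and $A=\cO_X(1)$. A class in $\Pic(X)_{\RR}$ is \emph{ample} if it is a positive
combination of ample line bundles, and \emph{nef} if it has nonnegative degree on every
curve in every fiber. Nefness is preserved by pull-back and by base change. Every class
can be written as $\sum_ja_jA_j$, with $a_j\in\RR$ and $A_j$ very ample.

We fix a nef class $L$. For a subvariety $V$ of dimension $d$, we denote by $\nu(V)$ the
numerical dimension of $L$ on $V$, and we call
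$$\delta(V):=d-\nu(V)$$
the \emph{defect} of $V$. We use the following standard facts.
\begin{enumerate}
\item[1)] $\nu(V)$ does not depend on $A$, and for $0\leq j\leq d$ we have
$(L^j\cdot A^{d-j}\cdot V)>0$ if and only if $j\leq\nu(V)$.
\item[2)] If $W\subseteq V$, then $\nu(W)\leq\nu(V)$.
\item[3)] After an extension of the ground field, every irreducible component of $V$ has
defect $\delta(V)$.
\item[4)] $L\vert_V$ is big if and only if $\delta(V)=0$. (On a point, every class is
big.)
\end{enumerate}
The first two follow from the nonnegativity of intersection numbers of nef classes, since
$cA-L$ is ample for $c\gg0$ and $W$ is a component of a complete intersection in $V$. The
third holds because the geometric components of $V$ are conjugate. For the fourth, in this
generality, see \cite{Birkar}.

For a point $x\in X$, not necessarily closed, we put
$$\delta_X(x):=\max\{\delta(V)\mid V\text{ is a subvariety containing }x\},$$
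so that $L_q^{\perp}=\{x\mid\delta_X(x)>q\}$. If two closed subschemes $Y$ and $Y'$ of $X$
agree near $x$, then they have the same subvarieties through $x$, hence
$\delta_Y(x)=\delta_{Y'}(x)$.

The first lemma gives one inclusion in Theorem~\ref{thm_main}, in a more precise form.

\begin{lemma}\label{lem_easy}
Let $x\in U\subseteq X$ and $g\in\cO(U)^q$ be such that $x\not\in\BB(L_g)$. Let
$\Spec K\to S$ be a morphism, with $K$ a field, and $V$ a subvariety of $X_K$ containing a
point over $x$. Then
$$\delta(V)\leq\trdeg_KK(g_1\vert_V,\ldots,g_q\vert_V).$$
In particular, $L_q^{\perp}\subseteq\BB^q(L)$.
\end{lemma}

\begin{proof}
Let $d=\dim(V)$ and let $t$ be the above transcendence degree. Consider the closure
$V'\subseteq V\times\PP^q_K$ of the graph of $g\vert_V$. Its image $T\subseteq\PP^q_K$ has
dimension $t$. The generic fiber $F$ of $V'\to T$ is an integral closed subscheme of the
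base change of $X_g$ by $\Spec K(T)\to\Aff^q_S$, and the image in $X_g$ of the generic
point of $F$ specializes to $x$.

By assumption, there is an ample class $H$ on $X_g$ such that $L_g-H$ is rational and has
a multiple with a section not vanishing at $x$. This section is nonzero on $F$, hence
$L\vert_F$ is big. If $M$ is the pull-back of $\cO_{\PP^q}(1)$ to $V'$, we get
$$(L^{d-t}\cdot M^t\cdot V')=\deg(T)\cdot(L^{d-t}\cdot F)>0.$$
We can write $g_i\vert_V=s_i/s_0$, with $s_i\in H^0(V,cA)$ for some $c\geq 1$, and then
$cA-M$ is effective on $V'$. Since $L$, $M$ and $A$ are nef, replacing the factors $M$ by
$cA$, one at a time, does not decrease the intersection number. Therefore
$(L^{d-t}\cdot A^t\cdot V)>0$, that is, $\delta(V)\leq t$.
\end{proof}

Next we check the other inclusion at a generic point.

\begin{lemma}\label{lem_generic}
Suppose that $X$ is integral, with generic point $\eta$. Let $Y$ be the fiber containing
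$\eta$, and $q=\delta(Y)$. There are a nonempty open subset $U$ and $g\in\cO(U)^q$ such
that $\eta\not\in\BB(L_g)$. If $S$ is the spectrum of an infinite field, then we may take
$g_i=s_i/s_0$, with $s_0,\ldots,s_q$ linearly independent linear forms.
\end{lemma}

\begin{proof}
The fiber $Y$ is an integral scheme, say of dimension $d$, over a field $K$. By Noether
normalization, there are forms $s_0,\ldots,s_d$ of the same degree, which we may take to
be $1$ if $K$ is infinite, defining a finite surjective morphism $Y\to\PP^d_K$. For
$1\leq i\leq q$, we consider $g_i=s_i/s_0$ as a rational function on $X$.

The scheme $X_g$ is integral. Let $F$ be the fiber of $X_g\to\Aff^q_S$ containing $\eta$.
It is an integral scheme over the purely transcendental extension $K'=K(t_1,\ldots,t_q)$.
The subscheme of $Y_{K'}$ defined by $s_i=t_is_0$, for $1\leq i\leq q$, has pure dimension
$d-q$, and it meets $(s_0=0)$ in smaller dimension. Away from $(s_0=0)$ it is the generic
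fiber of $g\vert_Y$, hence its support is $F$. It follows that $(L^{d-q}\cdot F)$ is a
positive multiple of $(L^{d-q}\cdot A^q\cdot Y)>0$, so $L\vert_F$ is big.

Since bigness is an open condition, there is an ample class $H$ on $X_g$ such that
$L_g-H$ is rational and big on $F$. Some multiple of $L_g-H$ has a nonzero section on $F$,
which extends to $X_g$ after clearing denominators. Therefore $\eta\not\in\BB(L_g)$.
\end{proof}

\begin{corollary}\label{cor_base_change}
Suppose that $S=\Spec K$, and let $K'/K$ be a field extension. If $V$ is a subvariety of
$X_{K'}$ and $W$ is the closure of its image in $X$, then $\delta(V)\leq\delta(W)$.
Consequently, for any $S$, the function $\delta_X$ commutes with base change.
\end{corollary}

\begin{proof}
For the first assertion, apply Lemma~\ref{lem_generic} to $W$, and then
Lemma~\ref{lem_easy} to $V\subseteq W_{K'}$. It follows that
$\delta_{X_{K'}}(x')\leq\delta_X(x)$ whenever $x'$ lies over $x$. The opposite inequality
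follows from 3) above.
\end{proof}

The next result is the analogue for nef classes of Chevalley's theorem on the dimension
of fibers.

\begin{proposition}\label{prop_closed}
The sets $L_q^{\perp}$ are closed, that is, $\delta_X$ is upper semicontinuous.
\end{proposition}

\begin{proof}
We argue by Noetherian induction. Every subvariety lies in an irreducible component of
$X$, so we may assume that $X$ is integral. Let $\eta$ and $Y$ be as in
Lemma~\ref{lem_generic}, and $d=\dim(Y)$. If $\delta(Y)\leq q$, then by the two lemmas
$B=\BB^q(L)$ is a proper closed subset containing $L_q^{\perp}$. Hence
$L_q^{\perp}=(L\vert_B)_q^{\perp}$, which is closed by induction.

Suppose now that $\delta(Y)>q$. We show that every point $x\neq\eta$ also lies in
$L_q^{\perp}$. Choose a discrete valuation ring $D$ and a morphism $\Spec D\to X$ taking
the generic point to $\eta$ and the closed point to $x$ (see \cite[7.1.7]{EGA}). This
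gives a section $\sigma$ of $X\times_S\Spec D\to\Spec D$. Let $\cV$ be the closure of an
irreducible component of the generic fiber that meets $\sigma$, with the reduced
structure. It is flat over $D$ and contains $\sigma$. The intersection number
$(L^{d-q}\cdot A^q)$ is zero on its generic fiber by 3), hence also on its closed fiber,
which has pure dimension $d$. Therefore all components of the closed fiber have defect
greater than $q$. One of them contains a point over $x$, and
Corollary~\ref{cor_base_change} gives $\delta_X(x)>q$.
\end{proof}

The function $\delta_X$ depends only on the fibers, and the proposition is local on $S$.
We will therefore also use it over Noetherian bases that are not affine.

\section{Main results}

We keep the notation of \S 2, and begin with the case $q=0$. We need Fujita's vanishing
theorem, in the following form due to Keeler \cite[Theorem~1.5]{Keeler}. If $X$ is
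projective over a Noetherian ring, $A$ is an ample line bundle, and $\cF$ is a coherent
sheaf, then there is $l_0$ such that $H^i(X,\cF(lA+P))=0$ for all $i>0$, all $l\geq l_0$,
and all nef line bundles $P$.

We say that a coherent sheaf $\cG$ is $L$-\emph{acyclic} if there is $m_0\geq 1$ such that
$H^i(X,\cG(P))=0$ for all $i>0$ and all line bundles $P$ with $P-m_0L$ nef. Since $L$ is
nef, we may always increase $m_0$. Hence an extension of two $L$-acyclic sheaves is
$L$-acyclic.

\begin{proposition}\label{prop_acyclic}
Every coherent sheaf $\cF$ on $X$ has an $L$-acyclic subsheaf that is equal to $\cF$
outside $L_0^{\perp}$.
\end{proposition}

\begin{proof}
Let $Z=L_0^{\perp}$, which is closed by Proposition~\ref{prop_closed}, and let $I_Z$ be
its ideal. By Noetherian induction, we may assume the assertion for all coherent sheaves
on proper closed subschemes of $X$.

We first note that the assertion holds for $\cF$ if it holds for a subsheaf $\cF_1$ and
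for all coherent subsheaves of $\cF/\cF_1$. Indeed, let $\cG_1\subseteq\cF_1$ be
$L$-acyclic and equal to $\cF_1$ outside $Z$. By the Artin--Rees lemma, we have
$I_Z^l\cF\cap\cF_1\subseteq\cG_1$ for some $l$. Then $(I_Z^l\cF+\cG_1)/\cG_1$ embeds in
$\cF/\cF_1$, so it has a subsheaf as in the proposition. The inverse image of this
subsheaf in $I_Z^l\cF+\cG_1$ is $L$-acyclic, and equal to $\cF$ outside $Z$.

If $X$ is nonempty and not integral, then there are nonzero ideals $I$ and $J$ with
$IJ=0$, and we conclude by taking $\cF_1=I\cF$. Suppose that $X$ is integral. Taking for
$\cF_1$ the torsion subsheaf, we reduce to the case when $\cF$ is torsion-free. If $Z=X$,
then the zero subsheaf will do. Otherwise the generic point is not in $Z$, and
Lemma~\ref{lem_generic} applies with $q=0$. We get a line bundle $E$ with a nonzero
section $s$, and $m_1\geq 1$, such that $m_1L-E-A$ is nef. If $P-lm_1L$ is nef, then so is
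$P-lE-lA$. Fujita's theorem thus shows that $s^l\cF(-lE)\subseteq\cF$ is $L$-acyclic for
$l\gg0$. The quotient is a sheaf on the proper closed subscheme $(s^l=0)$, so it has a
subsheaf as in the proposition, and we take its inverse image in $\cF$.
\end{proof}

\begin{corollary}\label{cor_zero}
We have $\BB(L)=\BB^0(L)=L_0^{\perp}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem_easy} gives $L_0^{\perp}\subseteq\BB^0(L)$, and taking $U=X$ gives
$\BB^0(L)\subseteq\BB(L)$. For the remaining inclusion, write $L=\sum_ja_jA_j$, with the
$A_j$ very ample. We may assume that the embedding $X\subseteq\PP^N_S$ is given by
$A=\sum_jA_j$. Let $\cG\subseteq\cO_X(-(N+1)A)$ be given by
Proposition~\ref{prop_acyclic}, with corresponding integer $m_0$, and put
$P=\sum_j\lceil m_0a_j\rceil A_j$. The sheaves $\cG(P+lA)$, for $l\geq 0$, have no higher
cohomology. By Castelnuovo--Mumford regularity, $\cG(P+NA)$ is globally generated, hence
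$P-A$ is globally generated outside $L_0^{\perp}$. Since $m_0L-(P-A)$ is ample, we obtain
$\BB(L)\subseteq L_0^{\perp}$.
\end{proof}

We turn to hypersurface sections. If $S$ is the spectrum of a field and $H$ is any
hypersurface containing the point $x\in X$, then
\begin{equation}\label{eq_drop}
\delta_X(x)-1\leq\delta_{X\cap H}(x)\leq\delta_X(x).
\end{equation}
Indeed, if $V$ contains $x$ and $W$ is a component of $V\cap H$ through $x$, then
$\dim(W)\geq\dim(V)-1$ and $\nu(W)\leq\nu(V)$. We say that $H$ is \emph{bad} for $X$ if
$\delta_{X\cap H}(x)=\delta_X(x)\geq 1$ for some $x\in X\cap H$, and \emph{good}
otherwise. By (\ref{eq_drop}), the good hypersurfaces are exactly those satisfying the
conclusion of Theorem~\ref{thm_Bertini}.

\begin{proof}[Proof of Theorem~\ref{thm_Bertini}]
Let $k$ be the ground field, $\Pi=|\cO_{\PP^N}(e)|$, and $\cH\subseteq X\times\Pi$ the
universal hypersurface section, considered as a scheme over $\Pi$. Let $\pi\colon\cH\to X$
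be the projection. By Proposition~\ref{prop_closed}, the set of points $y\in\cH$ with
$\delta_{\cH}(y)=\delta_X(\pi(y))\geq1$ is constructible. Its image $B\subseteq\Pi$ is
constructible too, and the closed points of $\Pi$ lying in $B$ are the bad hypersurfaces.
It is thus enough to show that for every point $h\in B$, with residue field $K$, we have
\begin{equation}\label{eq_goal}
\trdeg_kK\leq\dim(\Pi)-(e+2-n).
\end{equation}

By the definition of $B$, there are a subvariety $V\subseteq\cH_h\subseteq X_K$ and a
point $y\in V$ such that $q:=\delta(V)=\delta_X(\pi(y))\geq1$. Let $W$ be the closure of
$\pi(V)$, and $\xi$ its generic point. We have $\delta(W)\geq q$ by
Corollary~\ref{cor_base_change}, and $\delta(W)\leq q$ since $\pi(y)\in W$. Therefore
$\delta(W)=q$.

Let $\cH'=\cH\cap(W\times\Pi)$, again considered over $\Pi$. The subset of $\cH'$ where
$\delta_{\cH'}\geq q$ is closed by Proposition~\ref{prop_closed}. Its fiber over
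$\xi\in W$ is a closed subset $\Sigma$ of the projective space $\Pi_{k(\xi)}$. We estimate
the dimension of $\Sigma$ in two ways. Since $\Sigma$ contains the generic point of $V$,
and $\dim(V)\geq q\geq 1$, we have
\begin{equation}\label{eq_lower}
\dim(\Sigma)\geq\trdeg_kK+\dim(V)-\dim(W)\geq\trdeg_kK+1-n.
\end{equation}

For the upper bound, let $s_0,\ldots,s_q$ be the linear forms given by
Lemma~\ref{lem_generic} for $W$, and $g_i=s_i/s_0$. The forms of degree $e$ in $s_0$ and
$s_1$ give a linear subspace $\Lambda\subseteq\Pi$ of dimension $e$. We claim that
$\Sigma$ does not meet $\Lambda_{k(\xi)}$. A point in the intersection would lie over some
$h'\in\Lambda$, on a subvariety $V'\subseteq\cH'_{h'}$ with $\delta(V')\geq q$. Since $V'$
contains a point over $\xi$, Lemma~\ref{lem_easy} implies that $g_1,\ldots,g_q$ are
algebraically independent over $k(h')$ on $V'$. However, the equation of the hypersurface
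$h'$ gives a nonzero polynomial over $k(h')$ that vanishes at $g_1\vert_{V'}$. This
contradiction proves the claim. We deduce that $\dim(\Sigma)\leq\dim(\Pi)-e-1$, which
together with (\ref{eq_lower}) gives (\ref{eq_goal}).
\end{proof}

\begin{remark}\label{rem_sharp}
Let $X=\PP^1\times\PP^{n-1}$ in the Segre embedding, with $n\geq2$, and $L=\cO(0,1)$. We
have $\delta_X=1$ everywhere, and a hypersurface is bad exactly when it contains a fiber
$\PP^1\times\{w\}$. A form of degree $e$ restricts to $\sum_{i=0}^eu^iv^{e-i}f_i(w)$,
where the $f_i$ are arbitrary forms of degree $e$ on $\PP^{n-1}$, and it is bad when the
$f_i$ have a common zero. This always happens if $e\leq n-2$, and it happens in
codimension exactly $e+2-n$ if $e\geq n-1$.
\end{remark}

We now combine the Bertini theorem with the case $q=0$ over a larger base.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_easy}, we only need to show that if $\delta_X(x)\leq q$, then
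$x\not\in\BB^q(L)$. Let $s\in S$ be the image of $x$, and $K=k(s)$. Since $L_q^{\perp}$
is closed, $x$ specializes to a closed point of $X_s$ outside $L_q^{\perp}$. Since
$\BB^q(L)$ is closed too, we may assume that $x$ is closed in $X_s$.

We claim that if $Y\subseteq X_s$ is a closed subscheme containing $x$, with
$\delta_Y(x)>0$, then there is a form $f$ over $K$, vanishing at $x$, such that
$\delta_{Y\cap(f=0)}(x)<\delta_Y(x)$. Let $\overline{x}\in Y_{\overline K}$ be a point
over $x$. By Theorem~\ref{thm_Bertini}, the hypersurfaces of degree $\dim(Y)$ that are bad
for $Y_{\overline K}$ have codimension at least $2$. Hence there is a good hypersurface
through $\overline{x}$. Its finitely many conjugates over $K$ are good as well, and their
union is, as a set, the zero locus of a form $f$ over $K$. Every subvariety of
$Y_{\overline K}\cap(f=0)$ through $\overline{x}$ lies in one of the conjugates, so its
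defect is less than $\delta_{Y_{\overline K}}(\overline{x})$. The claim now follows from
Corollary~\ref{cor_base_change}.

Applying the claim at most $q$ times, we find forms $f_1,\ldots,f_q$ vanishing at $x$,
some possibly zero, whose common zero locus $Y\subseteq X_s$ satisfies $\delta_Y(x)=0$.
We dehomogenize them with respect to a coordinate that does not vanish at $x$, and lift
them to functions $g_1,\ldots,g_q$ on a neighborhood $U$ of $x$ in $X$. The point
$x\in U\subseteq X_g$ lies over $(s,0)\in\Aff^q_S$. The fiber of $X_g$ over this point is
a closed subscheme of $X_s$ that agrees with $Y$ near $x$. Therefore
$\delta_{X_g}(x)=0$, where $X_g$ is considered over $\Aff^q_S$. Corollary~\ref{cor_zero},
applied over this base, gives $x\not\in\BB(L_g)$, hence $x\not\in\BB^q(L)$.
\end{proof}

\begin{corollary}\label{cor_cut}
Let $X\subseteq\PP^N$ be an $n$-dimensional closed subscheme over an algebraically closed
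field, and $L$ a nef class. For hypersurfaces $H_1,\ldots,H_q$, put
$Y=X\cap H_1\cap\ldots\cap H_q$.
\begin{enumerate}
\item[i)] If the $H_i$ are chosen successively to be general of degrees at least $n-1$,
then $\BB(L\vert_Y)=\BB^q(L)\cap Y$.
\item[ii)] A closed point $x$ lies in $\BB^q(L)$ if and only if $x\in\BB(L\vert_Y)$ for
every choice of $H_1,\ldots,H_q$ through $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_main}, the equality in i) holds whenever each $H_i$ is good for
$X\cap H_1\cap\ldots\cap H_{i-1}$. By Theorem~\ref{thm_Bertini}, this is the case for the
general choice in i), and it can also be arranged with all $H_i$ passing through $x$. This
proves i) and the ``if'' part of ii). The converse follows from (\ref{eq_drop}) and
Theorem~\ref{thm_main}.
\end{proof}

\section{Higher augmented base loci and cohomology}

In this section we work over an algebraically closed field, and $L$ is a nef line bundle.
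We use Fujita's estimate $h^i(X,\cF(mL))=O(m^{d-i})$, valid for every coherent sheaf $\cF$
whose support has dimension at most $d$ (see \cite[Theorem~1.4.40]{positivity}). We also
need the following elementary form of the algebraic Morse inequalities (compare
\cite[\S 12]{Demailly}).

\begin{lemma}\label{lem_Morse}
Let $A$ be a line bundle on a projective scheme $Y_0$, and let
$Y_0\supseteq Y_1\supseteq\ldots$ be such that $Y_{j+1}$ is the zero locus of a section of
$A$ that is a nonzerodivisor on $Y_j$. If the line bundle $P$ has no higher cohomology on
any $Y_j$, then
$$h^i(Y_0,P-lA)\leq r^i\chi(Y_i,P)\quad\text{for }i\geq0,\ r\geq1,\text{ and }0\leq l\leq r.$$
\end{lemma}

\begin{proof}
For $i=0$ we have $h^0(Y_0,P-lA)\leq h^0(Y_0,P)=\chi(Y_0,P)$. For $i>0$ we argue by
induction, using $h^i(Y_0,P)=0$ and
$$h^i(Y_0,P-lA)\leq h^i(Y_0,P-(l-1)A)+h^{i-1}(Y_1,P-(l-1)A).\qedhere$$
\end{proof}

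Note that such a chain of subschemes exists whenever $A$ is globally generated.

\begin{proof}[Proof of Theorem~\ref{thm_coh}]
Suppose first that $Z$ contains $\BB^q(L)=L_q^{\perp}$. Fix $\cF$, and let $n=\dim(X)$ and
$e>n+q$. For $0\leq j\leq q$, we construct closed subschemes
$\cY_j\subseteq X\times(\PP^1)^j$ with the following properties, in which $\cF_j$ denotes
the pull-back of $\cF$ to $\cY_j$.
\begin{enumerate}
\item[a)] Every closed fiber $Y\subseteq X$ of $\cY_j\to(\PP^1)^j$ satisfies
$(L\vert_Y)^{\perp}_{q-j}\subseteq Z$.
\item[b)] For every line bundle $P$ on $X$ and every $i$, pull-back gives an isomorphism
$H^i(X,\cF(P))\simeq H^i(\cY_j,\cF_j(P))$.
\end{enumerate}
We start with $\cY_0=X$. Given $\cY_{j-1}$, consider the pairs $(t,H)$ such that the
hypersurface $H$ of degree $e$ is bad for the fiber of $\cY_{j-1}$ over $t$. They form a
constructible set, by Proposition~\ref{prop_closed}. By Theorem~\ref{thm_Bertini}, the
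image of this set in $|\cO_{\PP^N}(e)|$ has codimension at least $e+2-n-(j-1)\geq2$. Hence
for general forms $f_0$ and $f_1$ of degree $e$, every member of the pencil they span is
good for every closed fiber. We define $\cY_j\subseteq\cY_{j-1}\times\PP^1$ by
$u_0f_0+u_1f_1=0$, so that a) holds. We may assume that $f_0$ does not vanish at any
associated point of $\cF_{j-1}$, and then we have an exact sequence
$$0\to\cF_{j-1}(-eA)\boxtimes\cO_{\PP^1}(-1)\to\cF_{j-1}\boxtimes\cO_{\PP^1}\to\cF_j\to0.$$
Property b) follows from the K\"unneth formula.

Put $\cY=\cY_q$, with projections $\pi\colon\cY\to X$ and $\tau\colon\cY\to(\PP^1)^q$, and
let $M=\tau^*\cO(1,\ldots,1)$. Considering $\cY$ over the ground field, we claim that
\begin{equation}\label{eq_null}
(L+M)_0^{\perp}\subseteq\pi^{-1}(Z).
\end{equation}
Indeed, let $V\not\subseteq\pi^{-1}(Z)$ be a subvariety of dimension $d$, and
$t=\dim(\tau(V))$. The intersection of $V$ with $t$ general members of
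$\tau^*|\cO(1,\ldots,1)|$ is nonempty, of pure dimension $d-t$. Its components lie in
fibers of $\tau$, and are not contained in $\pi^{-1}(Z)$. By a), they have defect $0$.
Hence $(L^{d-t}\cdot M^t\cdot V)>0$, and $L+M$ is big on $V$.

By (\ref{eq_null}) and Proposition~\ref{prop_acyclic}, there is an $(L+M)$-acyclic
subsheaf $\cG\subseteq\cF_q$ containing $I^l\cF_q$ for some $l\geq 1$. Thus $\cG(mL+m'M)$
has no higher cohomology for $m,m'\geq m_0$. Letting $m'$ go to infinity, we get
$R^j\tau_*\cG(mL)=0$ for $j>0$ and $m\geq m_0$. Since the target of $\tau$ has dimension
$q$, it follows that $H^i(\cY,\cG(mL))=0$ for $i>q$. The composition
$$H^i(X,I^l\cF(mL))\to H^i(X,\cF(mL))\simeq H^i(\cY,\cF_q(mL))$$
factors through this group, hence it is zero for $i>q$ and $m\geq m_0$. This gives the
injectivity in the theorem.

Conversely, suppose that $Z$ does not contain $L_q^{\perp}$. Let $V\not\subseteq Z$ be a
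subvariety with $i:=\delta(V)>q$, and put $\nu=\nu(V)$, so that $\dim(V)=\nu+i$. For every
closed subscheme $W\subseteq V$, the polynomial $\chi(W,mL-rA)$ has degree at most $\nu$
in $m$. Indeed, by Riemann--Roch \cite[\S 18.3]{Fulton}, the coefficient of $m^j$ is a
combination of intersection numbers involving $L^j$ on subvarieties of $V$, and these
vanish for $j>\nu$. For $W=V$, the coefficient of $m^{\nu}$ is $(-1)^icr^i+O(r^{i-1})$,
where $c=(L^{\nu}\cdot A^i\cdot V)/(\nu!\,i!)>0$.

We apply Lemma~\ref{lem_Morse} on $V$, with $P=mL+l_0A$ and $l_0$ given by Fujita's
theorem. We obtain a constant $c'$ such that $h^j(V,mL-rA)\leq c'r^jm^{\nu}$ for all $j$
and all $m,r\geq1$. For $j>i$ and $r$ fixed, Fujita's estimate gives
$h^j(V,mL-rA)=O(m^{\nu-1})$. Comparing with the Euler characteristic, we see that if $r$
is large enough and $\cF=\cO_V(-rA)$, then
$$h^i(X,\cF(mL))\geq m^{\nu}\quad\text{for }m\gg0.$$
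On the other hand, for every $l$ the support of $\cF/I^l\cF$ has dimension less than
$\nu+i$, hence $h^i(X,(\cF/I^l\cF)(mL))=O(m^{\nu-1})$. The map in the theorem is therefore
not injective for $m\gg0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_asymp}]
Let $X$ be the variety and $n$ its dimension. We may assume that $A$ is very ample. The
equivalence of i) and ii) is the case $Z=\emptyset$ of Theorem~\ref{thm_coh}.

Let $p$ be the largest defect of a subvariety of $X$, so that i) says that $p\leq q$. We
perform the construction in the previous proof with $p$ in place of $q$, with
$Z=\emptyset$ and $\cF=\cO_X$. By (\ref{eq_null}) and the Nakai--Moishezon criterion,
$L+M$ is ample on $\cY$. By Fujita's theorem, there is $b$ such that $mL+m'M-rA$ has no
higher cohomology on $\cY$ when $m,m'\geq b(|r|+1)$. As before, we deduce
\begin{equation}\label{eq_uniform}
H^i(X,mL-rA)=0\quad\text{for }i>p\text{ and }m\geq b(|r|+1).
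\end{equation}
In particular, i) implies iii). For the converse, it is enough to show that if $p\geq1$,
then $\widehat{h}^p(L-tA)>0$ for all small rational $t>0$.

Let $V$ be a subvariety of defect $p$, with ideal $I$ and codimension $c$, and let
$\nu=\nu(V)$. Thus $n=\nu+p+c$. Consider the projective completion of the normal cone
$$C=\Proj\Big(\big(\textstyle\bigoplus_{j\geq0}I^j/I^{j+1}\big)[z]\Big)\longrightarrow V,$$
with tautological line bundle $Q$. It has pure dimension $n$ and surjects onto $V$.
Choose $e\geq1$ such that $I(eA)$ is globally generated and $B=Q+eA$ is ample on $C$.

The sheaf $\bigoplus_lI^l(leA)$ is a finitely generated graded module over a polynomial
algebra over $\cO_X$. It has a left resolution by finite sums of shifts of this algebra,
twisted by multiples of $A$. Taking the part of degree $l$, we get a resolution of $I^l$
whose first $n+1$ terms are sums of line bundles $-(le+a)A$, with $|a|$ bounded
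independently of $l$. Hence by (\ref{eq_uniform}) there is $b'$ such that for $D=mL-rA$,
with $r,l\geq0$ and $m\geq b'(r+l+1)$, we have
$$H^i(X,D)=H^i(X,I^{l+1}(D))=0\quad\text{for }i>p.$$
If $V_l$ is the subscheme defined by $I^{l+1}$, it follows that $H^i(V_l,D)=0$ for $i>p$,
and that $H^p(X,D)\to H^p(V_l,D)$ is surjective. For $l\gg0$, the direct image of $lQ$ on
$V$ is $\bigoplus_{j\leq l}I^j/I^{j+1}$, and its higher direct images vanish. Therefore
$\chi(V_l,D)=\chi(C,D+lQ)$ and $h^i(V_l,D)\leq h^i(C,D+lQ)$. We conclude that
\begin{equation}\label{eq_hp}
h^p(X,D)\geq(-1)^p\chi(C,D+lQ)-\sum_{i<p}h^i(C,D+lQ).
\end{equation}

Fix small positive rational numbers $\epsilon$ and $t$. For $m$ large and divisible, take
$l=\epsilon tm$ and $r=(1-e\epsilon)tm$. The condition $m\geq b'(r+l+1)$ holds, and
$$D+lQ=m(L+\epsilon tB-tA).$$
By the projection formula, $(L^j\cdot A^i\cdot B^{n-i-j}\cdot C)$ is zero if $j>\nu$ or
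$i+j>\nu+p$, and it is positive if $j=\nu$ and $i=p$. Hence for some $\gamma>0$ we have
$$(-1)^p\big((L+\epsilon tB-tA)^n\cdot C\big)
=t^{n-\nu}\big(\gamma\epsilon^c+O(\epsilon^{c+1})+O(t)\big).$$
For $i<p$, we apply Lemma~\ref{lem_Morse} on $C$ with $P=mL+lB$, which is allowed for
$m\gg0$ by Fujita's theorem. It gives
$$\limsup_m\frac{h^i(C,D+lQ)}{m^n}\leq
\frac{t^i\big((L+\epsilon tB)^{n-i}\cdot A^i\cdot C\big)}{(n-i)!}
=O(t^{n-\nu}\epsilon^{n-\nu-i}),$$
and $n-\nu-i\geq c+1$. The implied constants do not depend on $\epsilon$ and $t$. By
(\ref{eq_hp}), we obtain
$$\widehat{h}^p\big(L-(1-e\epsilon)tA\big)\geq
t^{n-\nu}\big(\gamma\epsilon^c-O(\epsilon^{c+1})-O(t)\big).$$
If we first fix $\epsilon$ small enough, then the right-hand side is positive for all
small $t$. This completes the proof.
\end{proof}

\end{document}
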